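\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VIC}{\mathtt{VIC}}
\newcommand{\FI}{\mathtt{FI}}
\newcommand{\fU}{\mathfrak{U}}

\title{The limits of representation stability:\\ nonabelian levels and frame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
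Putman and Sam proved representation stability for the homology of the level $\ell$ congruence subgroups of $\Aut(F_n)$. We show that this fails, already for $\HH_1$, when the level is a nonabelian finite simple group. We also prove that the congruence quotients of $\Aut(F_n)$ of level $G$ satisfy homological stability if and only if the finite group $G$ is nilpotent. Finally, we show that the Hilbert basis theorem fails for the finite field analogues of twisted commutative algebras, even in characteristic $0$ and for generators of degree $1$.
\end{abstract}

\section{Introduction}

For a finite ring $R$, Putman--Sam \cite{PS} proved that modules over the category $\VIC(R)$ of free $R$-modules and complemented injections are locally Noetherian. They deduced representation stability for the homology of several families of congruence subgroups, and homological stability for $\GL_n(R)$ with very general coefficients. The Noetherian theorem has since been extended to noncommutative finite rings \cite{PS2} and to pointwise finite-dimensional $\VIC(\Z)$-modules over $\C$ \cite{Harman}.

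This paper examines two further extensions. The first is to arbitrary congruence subgroups of $\Aut(F_n)$, most of which do not come from a ring. The second is to the algebras over the groupoid of finite vector spaces, whose study was proposed in \cite[\S 1.7]{PS}. In both settings the expected theorems turn out to be false. For homological stability we find exactly where the failure begins.

\subsection{Congruence subgroups of nonabelian level}

Let $G$ be a nontrivial finite group. Let $B_n$ be the quotient of the free group $F_n$ by the intersection of the kernels of all homomorphisms $F_n\to G$. This is the free group of rank $n$ in the variety generated by $G$, and it is finite. The {\bf level $G$ congruence subgroup} and the {\bf level $G$ congruence quotient} are
\[
\Gamma_n(G)=\ker\bigl(\Aut(F_n)\to\Aut(B_n)\bigr)\quad\text{and}\quad Q_n(G)=\Aut(F_n)/\Gamma_n(G).
\]
Thus $Q_n(G)$ is the group of permutations of $\Hom(F_n,G)$ induced by $\Aut(F_n)$. Every congruence subgroup of $\Aut(F_n)$ contains some $\Gamma_n(G)$. The inclusions $\Aut(F_n)\subset\Aut(F_{n+1})$ induce maps $\Gamma_n(G)\to\Gamma_{n+1}(G)$ and $Q_n(G)\to Q_{n+1}(G)$.

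\paragraph{Finite generation.}
Say that $\HH_k(\Gamma_\bullet(G);\Z)$ is {\bf generated in finite degree} if there is some $d$ such that, for all $n\ge d$, the $\Aut(F_n)$-translates of the image of $\HH_k(\Gamma_d(G);\Z)$ span $\HH_k(\Gamma_n(G);\Z)$. This is the weakest form of representation stability. For $G=\Z/\ell$ it holds for all $k$ by \cite[\S 6.2]{PS}. Our first theorem gives a counterexample for every nonabelian simple group.

\begin{maintheorem}\label{thm:A}
Let $G$ be a nonabelian finite simple group. There exists $m$ such that for all $n\gg0$ there is a surjection
\[
\kappa\colon\Gamma_n(G)\longrightarrow\Z/2
\]
that is invariant under conjugation by $\Aut(F_n)$ and vanishes on $\Gamma_{n-m}(G)$. Consequently $\Gamma_n(G)$ is not generated by the conjugates of $\Gamma_{n-m}(G)$, and $\HH_1(\Gamma_\bullet(G);\Z)$ is not generated in finite degree.
\end{maintheorem}

The map $\kappa$ comes from lifting a permutation representation of $\Aut(F_n)$ to a spin double cover.

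\subsection{Homological stability for congruence quotients}

When $G=\Z/\ell$, the group $Q_n(G)$ consists of the matrices in $\GL_n(\Z/\ell)$ of determinant $\pm1$, and $\Aut(B_n)=\GL_n(\Z/\ell)$. These satisfy homological stability by van der Kallen \cite{vdK}. For general $G$ we have a complete classification.

\begin{maintheorem}\label{thm:B}
Let $G$ be a nontrivial finite group, and let $Q_n$ denote either $Q_n(G)$ for all $n$ or $\Aut(B_n)$ for all $n$.
\begin{enumerate}
\item[\rm(a)] If $G$ is nilpotent, then for each $k$ the map $\HH_k(Q_n;\Z)\to\HH_k(Q_{n+1};\Z)$ is an isomorphism for $n\gg0$.
\item[\rm(b)] If $G$ is not nilpotent, then there are a prime $q$ dividing $|G|$ and integers $N,m$ such that, for every $n\ge m+3$, we have $\HH_i(Q_n,Q_{n-m};\F_q)\ne0$ for some $i\le N$.
\end{enumerate}
In particular, the groups $Q_n$ satisfy homological stability if and only if $G$ is nilpotent.
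\end{maintheorem}

\begin{remark}
The main content is (b), which applies already to $G=S_3$. The proof of (a) follows Szymik's proof of homological stability for automorphism groups of free nilpotent groups \cite{Szymik}, with the twisted stability theorem of \cite{PS} as input.
\end{remark}

\subsection{The frame algebra}

Fix a finite field $\F$. Functors from the groupoid of finite-dimensional $\F$-vector spaces to $\C$-vector spaces have a symmetric monoidal product
\[
(M\otimes M')(V)=\bigoplus_{V=V'\oplus V''}M(V')\otimes M'(V'').
\]
Commutative algebras for this product are the finite field analogues of twisted commutative algebras. Let $A_1$ be the functor that is $\C$ on lines and $0$ elsewhere. Following \cite[\S 3.2]{PS}, set $\widetilde A=\Sym(A_1)$. The space $\widetilde A(V)$ has a basis of {\bf frames}, meaning unordered decompositions of $V$ into lines.

Concretely, an $\widetilde A$-module is a functor on the following category. The objects are finite-dimensional $\F$-vector spaces. A morphism $V\to W$ is a linear injection $f$ together with a set of lines $\{L_1,\dots,L_r\}$ such that $W=f(V)\oplus L_1\oplus\dots\oplus L_r$.

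The algebra $\widetilde A$ has a quotient whose modules are the $\VIC(\F)$-modules, and that quotient is Noetherian by \cite{PS}. For finite sets in place of vector spaces, algebras finitely generated in degree $1$ are Noetherian in characteristic $0$ \cite{Snowden}, and so are the basic examples in degree $2$ \cite{NSS}. Ganapathy \cite{Ganapathy} found non-Noetherian examples, but in characteristic $2$. In contrast, we have the following.

\begin{maintheorem}\label{thm:C}
For every finite field $\F$, the category of $\widetilde A$-modules over $\C$ is not locally Noetherian. Moreover, the algebra $\Sym(A_1^{\oplus3})$ has an ideal that is not finitely generated.
\end{maintheorem}

\subsection{Comments}

\paragraph{What is not proved.}
These theorems locate the boundary of the theory in \cite{PS}. Apart from Theorem \ref{thm:B}(a), they do not enlarge it. We do not decide whether $\HH_k(\Gamma_\bullet(G);\Z)$ is generated in finite degree for all nilpotent $G$, or whether this fails in some degree for all non-nilpotent $G$. We do not treat mapping class groups. Nor do we decide whether $\ker\kappa$ is a congruence subgroup. If it is not, then $\Aut(F_n)$ fails the congruence subgroup property.

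\paragraph{Outline.}
Theorems \ref{thm:A} and \ref{thm:B}(b) play two facts against each other. First, restricted to $Q_{n-m}$, the natural permutation representations of $Q_n$ are highly divisible. Second, $Q_n$ has elements of bounded order on which they are not. We construct these elements in \S\ref{sec:gates}. Theorem \ref{thm:A} is proved in \S\ref{sec:A} and Theorem \ref{thm:B} in \S\ref{sec:B}. The proof of Theorem \ref{thm:C}, in \S\ref{sec:C}, is independent of the rest.

\section{Controlled transvections}\label{sec:gates}

Write $F_n=\langle x,y,z_1,\dots,z_r\rangle$ with $r=n-2$, and let $F(z)=\langle z_1,\dots,z_r\rangle$. For a word $w(y,z)$ there are automorphisms
\[
x\mapsto x\cdot w(y,z)\qquad\text{and}\qquad y\mapsto y\cdot w(x,z),
\]
each fixing the other generators. They act on homomorphisms out of $F_n$ by precomposition. We choose $w$ so that they act nontrivially only for a few values of the $z_i$. This device goes back to Hall \cite{Hall} and Maurer--Rhodes \cite{MR}, and is familiar from reversible computation. Gilman \cite{Gilman} showed that $\Aut(F_n)$ induces alternating or symmetric groups on simple quotients of $F_n$. We need the finer control below.

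\subsection{Simple groups}

In this subsection $G$ is a nonabelian finite simple group and $A=\Aut(G)$.

\begin{lemma}[Hall]\label{lem:hall}
Let $F$ be a finitely generated free group, let $\varphi\colon F\to G$ be surjective, and let $s\in G$. There is $w\in F$ with $\varphi(w)=s$ such that $\psi(w)=1$ for every homomorphism $\psi\colon F\to G$ outside $A\circ\varphi$.
\end{lemma}

\begin{proof}
If $\ker\psi\subset\ker\varphi$, then comparing indices gives $\psi\in A\circ\varphi$. So for the finitely many $\psi\notin A\circ\varphi$, simplicity gives $\varphi(\ker\psi)=G$. If two normal subgroups of $F$ map onto $G$, then so does their commutator subgroup, and hence so does their intersection. Thus the intersection of these kernels maps onto $G$.
\end{proof}

\begin{lemma}\label{lem:involution}
For $n\ge|G|+2$, there is an involution $\tau\in Q_n(G)$ that exchanges four free $A$-orbits of $\Hom(F_n,G)$ in pairs and fixes every other point.
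\end{lemma}

\begin{proof}
Fix a surjection $\epsilon\colon F(z)\to G$. Let $\Omega\subset\Hom(F_n,G)$ consist of the homomorphisms whose restriction to $F(z)$ lies in $A\circ\epsilon$. Identify $A\times G^2$ with $\Omega$ by sending $(\theta,g,h)$ to $\theta\circ(x\mapsto g,\ y\mapsto h,\ \epsilon)$.

Given $h,s\in G$, let $w(y,z)$ be the word that Lemma \ref{lem:hall} provides for $s$ and the surjection $(y\mapsto h,\ \epsilon)$. The automorphism $x\mapsto xw$ sends $(\theta,g,h)$ to $(\theta,gs,h)$ for all $\theta$ and $g$, and fixes all other points of $\Hom(F_n,G)$. So it shifts one row of $G^2$. Exchanging $x$ and $y$, we can likewise shift one column.

The supports of a nontrivial row shift and a nontrivial column shift meet in one point, so their commutator is a $3$-cycle of $G^2$. Its support is that point, another point of the same row, and another point of the same column. All such triples occur. They form a connected hypergraph on $G^2$, so these $3$-cycles generate the alternating group of $G^2$. Take $\tau$ to be a product of two disjoint transpositions in this group.
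\end{proof}

\subsection{Non-nilpotent groups}

Now let $G$ be any finite group that is not nilpotent. By Schmidt's description of minimal non-nilpotent groups \cite[9.1.9]{Robinson}, $G$ has a section
\[
K=M\rtimes C.
\]
Here $C=\langle\zeta\rangle$ has prime order $q$, and $M$ is the additive group of the field $\F_p(\zeta)$ for a prime $p\ne q$, with $C$ acting by multiplication. Every element of $K\setminus M$ has order $q$. The laws of $G$ hold in $K$, so $\Hom(F_n,K)=\Hom(B_n,K)$. Hence $Q_n(G)$ and $\Aut(B_n)$ act on this set.

\begin{lemma}\label{lem:gadget}
There are integers $b,v$ with the following property. For each $n\ge3$, some $\alpha\in Q_n(G)$ satisfies $\alpha^{q^b}=1$ and acts on $\Hom(F_n,K)$ as a product of $e_n$ disjoint $q$-cycles, where $e_n$ has $q$-adic valuation exactly $v$.
\end{lemma}

\begin{proof}
The {\bf type} of $\varphi\colon F_n\to K$ is the composite $\delta\colon F(z)\to K\to C$. A type defines a ring homomorphism $\delta\colon\F_p[(\Z/q)^r]\to\F_p(\zeta)$. Fix a nontrivial type $\delta_0$ and let $D$ be its set of Galois conjugates $\delta_0^{p^i}$. Then $|D|=[\F_p(\zeta):\F_p]$, which divides $q-1$.

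The group ring is a product of fields. So for each $\lambda\in\F_p(\zeta)$ it has an element $c$ with $\delta_0(c)=\lambda$ and $\delta(c)=0$ for $\delta\notin D$. Write $c=\sum_t c_t t$, and lift the $t$ to $F(z)$ and the $c_t$ to $\Z$. Choose an integer $u$ with $u\equiv1\pmod p$ and $u\equiv0\pmod q$, and set
\[
w_\lambda(y,z)=\prod_t t\,y^{uc_t}\,t^{-1}.
\]
If $\varphi$ has type $\delta$, then $\varphi(w_\lambda)$ is $\delta(c)\cdot\varphi(y)\in M$ when $\varphi(y)\in M$, and is trivial otherwise.

Let $H\subset\Aut(F_n)$ be generated by the maps $x\mapsto x\,w_\lambda(y,z)$ and $y\mapsto y\,w_\lambda(x,z)$. It preserves $\varphi|_{F(z)}$ and the cosets of $\varphi(x)$ and $\varphi(y)$ modulo $M$. Its action is as follows.
\begin{itemize}
\item If the type is not in $D$, or if neither $\varphi(x)$ nor $\varphi(y)$ lies in $M$, then $H$ fixes $\varphi$.
\item If exactly one of $\varphi(x),\varphi(y)$ lies in $M$, then $H$ fixes that one and translates the other by elements of $M$. So $H$ acts through a group of exponent dividing $p$.
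\item If both lie in $M$ and the type is $\delta_0^{p^i}$, then the generators act on $M^2$ by the elementary matrices with entry $\lambda^{p^i}$.
\end{itemize}
Elementary matrices generate $\SL_2(\F_p(\zeta))$. So some $\beta\in H$ acts in the third case by the Galois conjugates of $\mathrm{diag}(\zeta,\zeta^{-1})$. Then $\beta^p$ acts on $\Hom(F_n,K)$ as a product of
\[
e_n=|D|\cdot|M|^r\cdot(|M|^2-1)/q
\]
disjoint $q$-cycles. The $q$-adic valuation of $e_n$ does not depend on $n$.

Finally, $\beta$ fixes $F(z)$, so it preserves the fibers of $\Hom(F_n,G)\to\Hom(F(z),G)$. These have $|G|^2$ elements, so the order of $\beta$ in $Q_n(G)$ divides $(|G|^2)!$. Write $(|G|^2)!=q^bs$ with $q\nmid s$, and take $\alpha=\beta^{ps}$.
\end{proof}

\section{Failure of finite generation: Theorem \ref{thm:A}}\label{sec:A}

Let $G$ be nonabelian and simple, let $P$ be a Sylow $2$-subgroup of $A=\Aut(G)$, and write $Q_n=Q_n(G)$. The group $Q_n$ acts on
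\[
Y_n=\Hom(F_n,G)/P.
\]
Let $\omega_n\in\HH^2(Q_n;\F_2)$ be the second Stiefel--Whitney class of the permutation representation $\mathbb{R}[Y_n]$.

\begin{lemma}\label{lem:nonzero}
For $n\ge|G|+2$, we have $\omega_n\ne0$.
\end{lemma}

\begin{proof}
The involution $\tau$ of Lemma \ref{lem:involution} acts on $Y_n$ as a product of $2e$ disjoint transpositions, where $e=[A:P]$ is odd. On $\langle\tau\rangle$ the total Stiefel--Whitney class is $(1+t)^{2e}=(1+t^2)^e\in\F_2[t]$. Its term of degree $2$ is $t^2\ne0$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $2^m\ge4|P|$ and $n\ge m$, then $\omega_n$ restricts to $0$ on $Q_{n-m}$.
\end{lemma}

\begin{proof}
The order of $G$ is even, so every subgroup $P'\subset P$ fixes an even number of elements of $G$. The number of points of $G^m$ fixed by $P'$ is therefore divisible by $2^m$. By M\"obius inversion, so is the number of points with stabilizer exactly $P'$. Dividing that number by $[N_P(P'):P']$ gives the number of orbits isomorphic to $P/P'$, which is thus divisible by $4$.

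It follows that the $P$-set $G^m$ is a disjoint union of four isomorphic $P$-sets. Hence
\[
Y_n=\bigl(\Hom(F_{n-m},G)\times G^m\bigr)/P
\]
is a disjoint union of four isomorphic $Q_{n-m}$-sets. Its total Stiefel--Whitney class is a fourth power, and so has no term of degree $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $m$ as in Lemma \ref{lem:zero}. Let
\[
1\longrightarrow\Z/2\longrightarrow\widetilde Q_n\longrightarrow Q_n\longrightarrow1
\]
be the central extension classified by $\omega_n$. By homological stability for $\Aut(F_n)$ \cite{HV}, the restriction $\HH^2(\Aut(F_n);\F_2)\to\HH^2(\Aut(F_{n-m});\F_2)$ is an isomorphism for $n\gg0$. Lemma \ref{lem:zero} then shows that $\omega_n$ pulls back to $0$ on $\Aut(F_n)$. So the projection $\Aut(F_n)\to Q_n$ lifts to a homomorphism $\sigma\colon\Aut(F_n)\to\widetilde Q_n$.

Let $\kappa\colon\Gamma_n(G)\to\Z/2$ be the restriction of $\sigma$. It is conjugation invariant because $\Z/2$ is central. If it were trivial, then $\sigma$ would descend to a splitting of the extension, contrary to Lemma \ref{lem:nonzero}.

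By Lemma \ref{lem:zero}, the map $\Aut(F_{n-m})\to Q_n$ has a second lift $\sigma'$ that factors through $Q_{n-m}$. The lifts $\sigma$ and $\sigma'$ differ by a homomorphism $\Aut(F_{n-m})\to\Z/2$. For $n-m\ge3$, the only nontrivial such homomorphism is the determinant of the action on $\Z^{n-m}$. The determinant is trivial on $\Gamma_{n-m}(G)$, since $G$ has a cyclic subgroup of odd prime order. As $\sigma'$ is also trivial there, $\kappa$ vanishes on $\Gamma_{n-m}(G)$.

Finally, fix any $d$. For large $n\ge d+m$, the map $\kappa$ is a nonzero homomorphism on $\HH_1(\Gamma_n(G);\Z)$ that kills every translate of the image of $\HH_1(\Gamma_d(G);\Z)$.
\end{proof}

\section{Homological stability: Theorem \ref{thm:B}}\label{sec:B}

\subsection{The non-nilpotent case}

The element $\alpha$ of Lemma \ref{lem:gadget} may have larger order in $Q_n$ than it has on $\Hom(F_n,K)$, and then Chern classes can fail to detect it. We therefore use complex topological $K$-theory, which we denote by $KU$.

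\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Let $K,q,b,v$ be as in Lemma \ref{lem:gadget}.

\paragraph{Choice of $N$ and $m$.}
Let $\rho$ be the regular representation of $\Z/q$, pulled back to $\Z/q^b$. For odd $N$, the lens space $L^N=S^N/(\Z/q^b)$ is the $N$-skeleton of $B(\Z/q^b)$, and $\widetilde{KU}{}^0(L^N)$ is a finite $q$-group. By Atiyah \cite{Atiyah}, the representation ring of $\Z/q^b$ injects into $\varprojlim_N KU^0(L^N)$. So we can fix an odd $N$ such that
\[
q^v(\rho-q)\ne0\quad\text{in }\widetilde{KU}{}^0(L^N).
\]
Choose $m$ such that $q^m$ annihilates $\widetilde{KU}{}^0(L^N)$. Neither choice depends on $n$.

\paragraph{The permutation class.}
Fix $n\ge m+3$. Let $\xi\in KU^0(BQ_n)$ be the class of $\C[\Hom(F_n,K)]$ minus its dimension. It has two properties.
\begin{itemize}
\item The element $\alpha$ defines a map $j\colon L^N\to BQ_n$ with $j^*\xi=e_n(\rho-q)$. This class is nonzero, since $e_n/q^v$ is prime to $q$.
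\item As a $Q_{n-m}$-set, $\Hom(F_n,K)$ consists of $|K|^m$ copies of $\Hom(F_{n-m},K)$. So the restriction of $\xi$ to $BQ_{n-m}$ is divisible by $q^m$.
\end{itemize}

\paragraph{Conclusion.}
Suppose that $\HH_i(Q_n,Q_{n-m};\F_q)=0$ for all $i\le N$. Then $\HH^i(Q_n,Q_{n-m};\Z/q^m)=0$ for $i\le N$. By the second property, the reduction $\bar\xi\in KU^0(BQ_n;\Z/q^m)$ comes from a relative class. The Atiyah--Hirzebruch spectral sequence of the pair shows that every relative class vanishes on the $N$-skeleton.

By cellular approximation, $j^*\bar\xi=0$. So $j^*\xi$ is $q^m$ times a class of rank $0$ on $L^N$, and is therefore zero. This contradicts the first property.
\end{proof}

\subsection{The nilpotent case}

Let $G$ be nilpotent of class $c$ and exponent $\ell$. Then $B_n$ has class at most $c$, and its abelianization is $(\Z/\ell)^n$. Let $Q_n^{(i)}$ be the image of $Q_n$ in $\Aut(B_n/\gamma_{i+1}B_n)$, so $Q_n^{(c)}=Q_n$.

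The group $Q_n^{(1)}$ is the group $\SL_n^{\fU}(\Z/\ell)$ of matrices with determinant in $\fU$. Here $\fU=\{\pm1\}$ if $Q_n=Q_n(G)$, and $\fU=(\Z/\ell)^\times$ if $Q_n=\Aut(B_n)$. For the latter case, note that every matrix lifts to an endomorphism of $B_n$. A lift of an invertible matrix is surjective by nilpotence, and hence bijective.

\paragraph{Polynomial modules.}
We use the category $\VIC(\Z/\ell,\fU)$ of \cite[\S 1.3]{PS}, whose automorphism groups are the $\SL_n^{\fU}(\Z/\ell)$. Call a module over it {\bf polynomial} if it is finitely generated as an $\FI$-module under coordinate injections. We need two known results.
\begin{itemize}
\item Finitely generated $\FI$-modules over $\Z$ are closed under subquotients \cite{CEFN}, and also under extensions and tensor products \cite{CEF}.
\item If $M$ is a finitely generated $\VIC(\Z/\ell,\fU)$-module over $\Z$, then for each $k$ the groups $\HH_k(\SL_n^{\fU}(\Z/\ell);M_n)$ stabilize \cite[\S 1.6]{PS}.
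\end{itemize}

\begin{lemma}\label{lem:poly}
If $L$ and $M$ are polynomial, then so is $n\mapsto\HH_t(L_n;M_n)$, where the abelian group $L_n$ acts trivially on $M_n$.
\end{lemma}

\begin{proof}
This is a standard Serre class argument; compare \cite{KM}. Resolve the $\FI$-module $L$ by finite sums of representable $\FI$-modules. The Dold--Kan correspondence turns this into a simplicial resolution $P_\bullet\to L$ by finitely generated $\FI$-modules whose values are free abelian. The simplicial space $BP_\bullet$ gives a spectral sequence of $\FI$-modules
\[
\mathrm{E}^1_{s,t}=\textstyle\bigwedge^tP_s\otimes M\ \Longrightarrow\ \HH_{s+t}(L;M).
\]
Every term is finitely generated, so the abutment is too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
Linear maps between the $(\Z/\ell)^n$ lift to homomorphisms between the $B_n$. The induced maps on $\gamma_i/\gamma_{i+1}$ do not depend on the lift. So these quotients form a functor $\gr_i(V)$ of the free $\Z/\ell$-module $V$, and $\gr_i(V)$ is a quotient of $V^{\otimes i}$. Hence $V\mapsto\Hom(V,\gr_{i+1}(V))$ is a polynomial module.

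Let $L_n^{(i)}$ be the kernel of $Q_n^{(i+1)}\to Q_n^{(i)}$. The map $f\mapsto(g\mapsto f(g)g^{-1})$ embeds it in $\Hom(V,\gr_{i+1}(V))$ for $V=(\Z/\ell)^n$. This embedding is compatible with conjugation and with stabilization. Every morphism of $\VIC(\Z/\ell,\fU)$ is a standard inclusion followed by an automorphism. So $L^{(i)}$ is a submodule, and is polynomial.

We show by induction on $i$ that $\HH_k(Q_n^{(i)};M_n)$ stabilizes for all $k$ and all polynomial $M$. The case $i=1$ is the second result quoted above. For the inductive step, use the spectral sequences
\[
\HH_s\bigl(Q_n^{(i)};\HH_t(L_n^{(i)};M_n)\bigr)\ \Longrightarrow\ \HH_{s+t}(Q_n^{(i+1)};M_n).
\]
By Lemma \ref{lem:poly} and induction, each term on the left stabilizes. Hence so does each term on the right. Taking $i=c$ and $M=\Z$ proves the theorem.
\end{proof}

\section{The frame algebra: Theorem \ref{thm:C}}\label{sec:C}

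Paths with marked ends are a standard infinite antichain of graphs, because deleting an interior vertex breaks the path. We linearize this example using characters of the unitriangular group.

\paragraph{Marked frames.}
A {\bf marked frame} of $V$ is a frame with two distinguished lines, a first and a last. Let $\mathcal{P}(V)$ be the $\C$-vector space with basis the marked frames of $V$. This is an $\widetilde A$-module, on which morphisms act by adding unmarked lines. It is generated by one element in dimension $2$.

\paragraph{Whittaker functionals.}
Fix a nontrivial character $\psi\colon\F\to\C^\times$. Let $e=(e_1,\dots,e_n)$ be a basis of $V$ with $n\ge2$, and let $U$ be the corresponding upper unitriangular group. For $c\in\F^{n-1}$, define a character of $U$ by
\[
\chi_c(u)=\psi\Bigl(\sum_i c_iu_{i,i+1}\Bigr).
\]
For $u\in U$, let $\Phi_u$ be the frame $\{\langle ue_i\rangle\}$ with first line $\langle ue_1\rangle$ and last line $\langle ue_n\rangle$. Distinct $u$ give distinct marked frames.

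Define a functional $\omega_{e,c}$ on $\mathcal{P}(V)$ by sending $\Phi_u$ to $\chi_c(u)$ and all other marked frames to $0$. Call it {\bf degenerate} if some $c_i$ is $0$. Replacing $e$ by $ue$ with $u\in U$ multiplies $\omega_{e,c}$ by a nonzero scalar.

\begin{lemma}\label{lem:break}
Let $V=V'\oplus L$ with $L$ a line and $\dim V'\ge2$. The pullback of any $\omega_{e,c}$ along the corresponding map $\mathcal{P}(V')\to\mathcal{P}(V)$ is a scalar multiple of a degenerate functional.
\end{lemma}

\begin{proof}
Assume that the pullback is nonzero. Then some $\Phi_u$ consists of a marked frame of $V'$ and the unmarked line $L$. After replacing $e$ by $ue$, we have $L=\langle e_j\rangle$ with $1<j<n$, and the remaining $e_i$ form a basis $e'$ of $V'$.

Now $\Phi_u$ comes from $\mathcal{P}(V')$ exactly when $u$ fixes $e_j$ and preserves $V'$. These $u$ form the unitriangular group of $e'$, and they satisfy $u_{j-1,j}=u_{j,j+1}=0$. So the pullback is $\omega_{e',c'}$ with
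\[
c'=(c_1,\dots,c_{j-2},0,c_{j+1},\dots,c_{n-1}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cuspidal}
For $n\ge7$, the functional $\omega=\omega_{e,(1,\dots,1)}$ is not a linear combination of degenerate functionals.
\end{lemma}

\begin{proof}
Write $\chi=\chi_{(1,\dots,1)}$, and let $Z$ be the center of $\GL_n(\F)$. Let $H$ be the group of monomial matrices whose permutation fixes $1$ and $n$. We regard functionals as functions on the set $\GL_n(\F)/H$ of marked frames, with the standard Hermitian product. Then $\omega$ is fixed by $Z$ and is a $\chi^{-1}$-eigenvector for $U$.

We claim that $\langle g\omega,\omega\rangle=0$ for $g\notin ZU$. The supports of $g\omega$ and $\omega$ are disjoint unless $g\in UHU$, so we may take $g=h\in H$. Suppose that $\langle h\omega,\omega\rangle\ne0$. Comparing eigenvalues gives
\[
\chi(huh^{-1})=\chi(u)\quad\text{whenever $u$ and $huh^{-1}$ both lie in $U$.}
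\]
Write $he_i=h_ie_{\pi(i)}$, so $\pi(1)=1$. Assume that $\pi$ fixes $1,\dots,i$, and take $u=1+tE_{i,i+1}$. Then
\[
huh^{-1}=1+t\,h_ih_{i+1}^{-1}E_{i,\pi(i+1)}\in U.
\]
Letting $t$ vary forces $\pi(i+1)=i+1$ and $h_{i+1}=h_i$. By induction $h\in Z$, which proves the claim.

The translates of $\omega$ therefore span a copy of $\Ind_{ZU}^{\GL_n(\F)}\chi^{-1}$. We now use two classical facts \cite{Green,Gelfand}.
\begin{itemize}
\item Let $\F'/\F$ be the extension of degree $n$. Each character $\theta$ of $\F'^\times$ with $n$ distinct Galois conjugates gives an irreducible cuspidal representation of $\GL_n(\F)$ with central character $\theta|_{\F^\times}$.
\item Every cuspidal representation contains a $\chi^{-1}$-eigenvector for $U$.
\end{itemize}
Since $n\ge7$, Zsigmondy's theorem gives a prime modulo which $|\F|$ has order exactly $n$. A character $\theta$ of that prime order has $n$ conjugates and is trivial on $\F^\times$. By Frobenius reciprocity, the representation generated by $\omega$ has a cuspidal constituent. So $\omega$ has nonzero projection to the cuspidal part of $\C[\GL_n(\F)/H]$.

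On the other hand, a functional with $c_i=0$ is fixed by the unipotent radical of the stabilizer of an $i$-dimensional subspace. Its projection to the cuspidal part is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\mathcal{N}(V)\subset\mathcal{P}(V)$ be the common kernel of all degenerate functionals. Every non-invertible morphism is a composite of morphisms that add one line. So Lemma \ref{lem:break} shows that $\mathcal{N}$ is a submodule of $\mathcal{P}$. It also shows that every $\omega_{e,c}$, degenerate or not, kills the image of $\mathcal{N}(V')\to\mathcal{N}(V)$ whenever $\dim V'<\dim V$.

By Lemma \ref{lem:cuspidal}, if $\dim V\ge7$ then some $\omega_{e,c}$ is nonzero on $\mathcal{N}(V)$. So $\mathcal{N}$ needs new generators in every dimension at least $7$. It is thus a submodule of the finitely generated module $\mathcal{P}$ that is not finitely generated.

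For the second assertion, note that $\Sym(A_1^{\oplus3})$ has a basis of frames whose lines are colored with three colors. Grade it by the numbers of lines of the second and third colors. The piece of bidegree $(0,0)$ is $\widetilde A$, and the piece of bidegree $(1,1)$ is $\mathcal{P}$. The ideal generated by $\mathcal{N}$ is zero in lower bidegrees and equals $\mathcal{N}$ in bidegree $(1,1)$. If it were finitely generated, then $\mathcal{N}$ would be a finitely generated $\widetilde A$-module, which it is not.
\end{proof}

\end{document}
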